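\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newcommand{\co}{{\mathcal O}}
\newcommand{\sh}{{\mathscr H}}
\newcommand{\sr}{{\mathscr R}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\red}{\hfill$\diamond$}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}
\newtheorem{ex}[lem]{\sc Example}
\newtheorem*{s-rmk}{\sc Remark}

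\title{Bergman interpolation on asymptotically flat Riemann surfaces:\\ a complete characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the interpolation sequences for weighted Bergman spaces on a punctured compact Riemann surface with a complete metric that is flat outside a compact set. The curvature of the weight is assumed comparable to the metric near the punctures. This settles the case of critical density in cylindrical ends, which Varolin's theorem leaves open. At such an end the density condition acquires an arithmetic correction. When all ends are saturated, there is one further obstruction: the first cohomology of a line bundle on the compactified surface. We also characterize sampling sequences and treat all exponents $0<p\le\infty$. When all ends are cylindrical, we show that every interpolation sequence lies in a complete one, and that every sampling sequence contains a complete one.
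\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an open Riemann surface with a conformal metric $\omega$ and a weight function $\vp$, and let $\Gamma\subset X$ be closed and discrete.
\begin{enumerate}
\item[(a)] Consider the Hilbert spaces
\[
\sh^2=\Big\{F\in\co(X)\ ;\ \int_X|F|^2e^{-\vp}\omega<\infty\Big\},\qquad
\ell^2(\Gamma)=\Big\{f:\Gamma\to\C\ ;\ \sum_{\gamma\in\Gamma}|f(\gamma)|^2e^{-\vp(\gamma)}<\infty\Big\},
\]
and write $\sr_\Gamma F=F|_\Gamma$.
\item[(b)] The set $\Gamma$ is an \emph{interpolation sequence} if every $f\in\ell^2(\Gamma)$ equals $\sr_\Gamma F$ for some $F\in\sh^2$. It is a \emph{sampling sequence} if $\|\sr_\Gamma F\|\asymp\|F\|$ on $\sh^2$. It is a \emph{complete interpolation sequence} if it is both.\red
\end{enumerate}

Throughout the paper $X=Y-\{y_1,\dots,y_N\}$, where $Y$ is a compact Riemann surface of genus $g$ and $N\ge1$. The metric $\omega$ is \emph{asymptotically flat}, meaning that it is complete and its curvature has compact support. Each end of $X$ is then either \emph{cylindrical} or \emph{conical}, and Euclidean ends are conical (Section \ref{s-back}). We write $\Delta=\ii\di\dbar$ and assume that $\vp\in\sC^2(X)$ satisfies
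\begin{equation}\label{curv}
m\omega\le\Delta\vp\le M\omega\quad\text{outside a compact set}
\end{equation}
for some constants $0<m\le M$.

Varolin \cite{V} studied this problem for surfaces with Euclidean and cylindrical ends. He proved that uniform separation together with upper density $D^+<1$ is sufficient for interpolation. He also proved that separation and $D^+\le1$ are necessary, with strict inequality if no end is cylindrical. Both outcomes occur at density $1$, so his theorem is not a characterization when there is a cylindrical end. Our main result is a characterization in all cases.

\begin{thm}\label{main}
A closed discrete set $\Gamma\subset X$ is an interpolation sequence if and only if
\begin{enumerate}
\item[(i)] $\Gamma$ is uniformly separated in the geodesic distance of $\omega$,
\item[(ii)] $D^+<1$ at each conical end and $\kappa^+>0$ at each cylindrical end, and
\item[(iii)] either some end is not saturated, or $H^1(Y,L_\Gamma)=0$.
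\end{enumerate}
If {\rm(i)} and {\rm(ii)} hold and every end is saturated, then $\sr_\Gamma$ has closed range of codimension $\dim H^1(Y,L_\Gamma)$.
\end{thm}

Roughly, $\kappa^+$ is the excess of curvature over points in long bands of the cylinder, plus the distance from a mean flux to the integers. An end is saturated if it is cylindrical and its points balance the curvature up to a bounded error. The line bundle $L_\Gamma$ is formed by the germs of Bergman functions that vanish on $\Gamma$. Precise definitions follow the discussion of earlier work.

\medskip

In the Euclidean plane, interpolation and sampling are described by strict density inequalities. This is due to Seip and Wallst\'en \cite{S,SW} for the Gaussian weight, and to Berndtsson, Ortega-Cerd\`a and Seip \cite{BO,OS} under \eqref{curv}. Marco, Massaneda and Ortega-Cerd\`a \cite{MMO} extended it to doubling Laplacians, and Varolin remarks that their results can be adapted to all conical ends. Ortega-Cerd\`a \cite{O} treated bordered surfaces.

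The cylinder behaves differently. Borichev and Lyubarskii \cite{BL} found complete interpolation sequences for the weight $(\log^+|z|)^2$. Baranov, Dumont, Hartmann and Kellay \cite{BDHK} described all of them by a condition of Avdonin type; see also \cite{BMS}. That description was extended to two ends by Baranov, Belov and Gr\"ochenig \cite{BBG}, to other exponents by Omari \cite{Om} and Mironov \cite{Mi}, and to a class of regular radial weights by Kellay and Omari \cite{KO}. These works concern radial weights on $\C$ or $\C^*$. For sequences that are interpolating or sampling but not complete, \cite{BDHK,BBG,KO} give a strict density inequality that is sufficient and a non-strict one that is necessary. Belov and Mironov \cite{BM} characterized the stronger property of shift-invariant sampling, and density theorems for the Gaussian weight on the cylinder are also stated in \cite{ALZ}. To our knowledge, Theorem \ref{main} is new even for the weight $(\log^+|z|)^2$ on $\C$.

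\medskip

We now give the definitions. Fix disjoint punctured neighborhoods $U_1,\dots,U_N$ of the points $y_j$ on which $\omega$ is flat, and let $\Gamma$ be uniformly separated.

\begin{enumerate}
\item[(a)] \underline{Conical ends}. Let $D_r(x)$ be the geodesic disk, and let $x\to\infty$ mean that $x$ tends to the puncture. Set
\[
D^+=\limsup_{r\to\infty}\limsup_{x\to\infty}\frac{2\pi\,\#(\Gamma\cap D_r(x))}{\int_{D_r(x)}\Delta\vp},\qquad
D^-=\liminf_{r\to\infty}\liminf_{x\to\infty}\frac{2\pi\,\#(\Gamma\cap D_r(x))}{\int_{D_r(x)}\Delta\vp}.
\]
The logarithmically weighted density used in \cite{V} is equivalent to $D^+$; see \cite{OS}.

\item[(b)] \underline{Cylindrical ends}. Here $U=\{\zeta=t+\ii\theta\ ;\ t>0,\ \theta\in\R/2\pi\Z\}$, and $\omega$ is a constant multiple of $dt\wedge d\theta$. We call $t$ the \emph{height}. Let $\bar\vp(t)$ be the mean of $\vp$ over the circle of height $t$, and let $\nu(t)$ be the number of points of $\Gamma\cap U$ of height at most $t$. Put
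\[
A(t)=\tfrac12\bar\vp(t)-\int_0^t\nu(s)\,ds,\qquad a(t)=A'(t)=\tfrac12\bar\vp'(t)-\nu(t).
\]
The increment of $a$ across a band is the mass of $\frac1{2\pi}\Delta\vp-\sum_\gamma\delta_\gamma$ in that band. Define
\begin{equation}\label{kappa}
\kappa_r[A](t)=\frac{A(t+r)-2A(t)+A(t-r)}{2r}+\dist\Big(\frac{A(t+r)-A(t-r)}{2r},\ \Z\Big),
\end{equation}
\[
\kappa[A]=\sup_{r>0}\ \liminf_{t\to\infty}\kappa_r[A](t),\qquad \kappa^+=\kappa[A],\qquad\kappa^-=\kappa[-A].
\]
The end is \emph{saturated} if $a$ is bounded. Conical ends are never called saturated.

\item[(c)] \underline{The line bundle}. For $V\subset Y$ open, let $L_\Gamma(V)$ consist of the $F\in\co(V\cap X)$ that vanish on $\Gamma\cap V$ and are square integrable against $e^{-\vp}\omega$ near each puncture in $V$. Suppose that every end is saturated and has $\kappa^+>0$ or $\kappa^->0$. We shall show that this sheaf is then a line bundle on $Y$, and that
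\begin{equation}\label{degree}
\deg L_\Gamma=\sum_{j=1}^N n_j-\#\Big(\Gamma-\bigcup_j U_j\Big),\qquad n_j=\lim_{t\to\infty}\Big\lfloor\frac{A_j(t)}t\Big\rfloor .
\end{equation}
Its class in ${\rm Pic}(Y)$ is computed in Proposition \ref{bundle}.
\end{enumerate}

\begin{s-rmk}
The first term of \eqref{kappa} is half the mass of $\frac1{2\pi}\Delta\vp-\sum\delta_\gamma$ against the tent function $(1-|\cdot-t|/r)_+$. If the upper density in long bands is below $1$, this term grows linearly in $r$ and the end is not saturated. Conversely, $\kappa^+>0$ forces $a(t)\ge a(s)-C$ for $t\ge s$ (Lemma \ref{monotone}), so the density is at most $1$. This recovers both halves of Varolin's theorem.

By Riemann--Roch, $H^1(Y,L_\Gamma)$ vanishes if $\deg L_\Gamma\ge2g-1$ and does not vanish if $\deg L_\Gamma\le g-2$. So for $g=0$ the vanishing is just the inequality $\deg L_\Gamma\ge-1$. In positive genus it is not a numerical condition (Example \ref{ex-torus}).\red
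\end{s-rmk}

The same proof solves the sampling problem.

\begin{thm}\label{sampling}
A closed discrete set is a sampling sequence if and only if it is a finite union of uniformly separated sets and contains a uniformly separated sampling sequence. A uniformly separated set $\Gamma$ is a sampling sequence if and only if
\begin{enumerate}
\item[(i)] $D^->1$ at each conical end and $\kappa^->0$ at each cylindrical end, and
\item[(ii)] either some end is not saturated, or $H^0(Y,L_\Gamma)=0$.
\end{enumerate}
\end{thm}

Call an end \emph{balanced} if it is cylindrical and, for some $r>0$,
\[
\liminf_{t\to\infty}\ \dist\Big(\frac{A(t+r)-A(t)}r,\ \Z\Big)>0 .
\]
For the weight $(\log^+|z|)^2$ this corresponds to the Avdonin-type condition of \cite{BDHK}.

\begin{thm}\label{complete}
{\rm(a)} The set $\Gamma$ is a complete interpolation sequence if and only if it is uniformly separated, every end is balanced, $\deg L_\Gamma=g-1$, and $H^0(Y,L_\Gamma)=0$.

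{\rm(b)} Suppose every end is cylindrical. Then every interpolation sequence is contained in a complete interpolation sequence, and every sampling sequence contains one.
\end{thm}

Part (b) was known for radial weights under a strict density inequality \cite{BDHK,BBG,KO}. Finally, for $0<p\le\infty$ define $\sh^p$ and $\ell^p(\Gamma)$ by requiring $Fe^{-\vp/2}\in L^p(\omega)$ and $fe^{-\vp/2}\in\ell^p$.

\begin{thm}\label{allp}
The interpolation sequences for $\sh^p$ are the same for all $0<p\le\infty$. So are the uniformly separated sampling sequences.
\end{thm}

\begin{s-rmk}
The dependence on $p$ found in \cite{Mi} comes from integrating against Lebesgue measure instead of $\omega$, which changes the weight with $p$. We make no claim about weights that violate \eqref{curv}, such as those in \cite{KO} whose curvature tends to zero in the cylindrical metric.\red
\end{s-rmk}

Section \ref{s-back} collects background. Section \ref{s-red} replaces $\sr_\Gamma$ by the operator $\dbar$ for a weight whose curvature has no fixed sign. This step follows an idea of Luecking \cite{L} in the disk and uses the local constructions of \cite{BO}. Sections \ref{s-cone} and \ref{s-cyl} determine exactly when that operator satisfies an estimate in a conical or a cylindrical end. The conical criterion is known in substance, and we include a short proof. In the cylindrical criterion the integers play the role of the exceptional weights of Lockhart and McOwen \cite{LM}, although our weights need not be asymptotically linear. Section \ref{s-main} proves Theorems \ref{main} and \ref{sampling}. Sections \ref{s-complete} and \ref{s-p} prove Theorems \ref{complete} and \ref{allp}.

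\section{Background}\label{s-back}

\subsection{Flat ends}
In a coordinate $w$ centered at a puncture, flatness gives
\[
\omega=|w|^{-2\beta}|e^{F}|^2\tfrac{\ii}2dw\wedge d\bar w,
\]
with $\beta\in\R$ and $F$ holomorphic in the punctured disk. We use the following classical lemma \cite[\S9]{Os}: if $f$ is holomorphic and zero-free for $|z|>R$, and $\int|f||dz|=\infty$ along every path tending to $\infty$, then $f$ has at most a pole at $\infty$. By this lemma and completeness, $F$ extends across $0$ and $\beta\ge1$.

If $\beta=1$, a primitive of $-e^{F-F(0)}dw/w$ is a cylindrical coordinate $\zeta$. We choose $U$ so that $\zeta$ extends beyond $\di U$. If $\beta>1$, we call the end conical. In that case a primitive of $w^{-\beta}e^Fdw$ is injective on the disk of center $w$ and radius $c|w|$, for a small fixed $c$. Hence for each $r$, the disk $D_r(x)$ is isometric to a Euclidean disk once $x$ is far enough out.

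All ends have infinite area, and the area of $D_r(x)$ is $O(1+r^2)$ uniformly in $x\in X$. Each $x\in X$ is the center of a chart $z_x:B_x\to\{|z|<1\}$ in which $\omega$ is comparable to the Euclidean metric, uniformly in $x$. For $x$ outside a compact set we take $z_x$ to be a fixed multiple of an isometry. Put $B_x(\delta)=\{|z_x|<\delta\}$.

\subsection{Weights with bounded Laplacian}
We say that $\psi\in\sC^2(X)$ has \emph{bounded Laplacian} if $\Delta\psi/\omega$ is bounded.

\begin{lem}\label{local}
If $\psi$ has bounded Laplacian, there are $H_x\in\co(B_x)$ with $|\psi-2\re H_x|\le C$ on $B_x$. For $0<\delta<\frac12$, $0<p<\infty$ and $F\in\co(B_x(2\delta))$,
\[
\sup_{B_x(\delta)}|F|^pe^{-p\psi/2}\le C_{\delta,p}\int_{B_x(2\delta)-B_x(\delta)}|F|^pe^{-p\psi/2}\omega .
\]
The constants do not depend on $x$. The analogous statements hold in Euclidean disks of any fixed radius.
\end{lem}

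\begin{proof}
The logarithmic potential of $\Delta\psi|_{B_x}$ is uniformly bounded on $B_x$, and it differs from $\psi$ by a harmonic function $2\re H_x$. Apply the maximum principle and the sub-mean value inequality to $|Fe^{-H_x}|^p$.
\end{proof}

\begin{lem}\label{sep}
If $\Gamma$ is an interpolation sequence for $\sh^p$, $0<p\le\infty$, then each $f\in\ell^p(\Gamma)$ has an extension $F$ with $\|F\|\le C\|f\|$, and $\Gamma$ is uniformly separated.
\end{lem}

\begin{proof}
For the first claim, apply the open mapping theorem to the complete space $\{F\in\sh^p;\ F|_\Gamma\in\ell^p(\Gamma)\}$ with its graph quasi-norm. Now extend the datum that equals $e^{\vp(\gamma)/2}$ at $\gamma$ and $0$ elsewhere. By Lemma \ref{local}, $|Fe^{-H_\gamma}|$ is at most $C$ on $B_\gamma(1/3)$ and at least $1/C$ at $\gamma$. So $F$ has no zero within a fixed distance of $\gamma$.
\end{proof}

\subsection{Coercive weights}
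For a continuous weight $\psi$ and a function or $1$-form $u$, put $\|u\|_\psi^2=\int|u|_\omega^2e^{-\psi}\omega$. Here $|dz|_\omega=|d\bar z|_\omega=1$ in an isometric coordinate. Let $\dbar_\psi$ be the operator $\dbar$, from functions to $(0,1)$-forms, with these norms and its maximal domain. Since $\omega$ is complete, cutting off and mollifying shows that $\sC_0^\infty(X)$ is dense in this domain for the graph norm.

\begin{defn}
The weight $\psi$ is \emph{coercive} on an open set $W$ if, for some $C_0$,
\begin{equation}\label{coercive}
\|v\|_{-\psi}\le C_0\|\dbar v\|_{-\psi}\qquad\text{for all }v\in\sC_0^\infty(W).
\end{equation}
It is \emph{coercive at an end} if it is coercive on some punctured neighborhood of the puncture.\red
\end{defn}

Coercivity is unchanged if we add to $\psi$ a bounded function, or $\log|G|^2$ with $G$ holomorphic and zero-free. Since $X$ is open, it carries a zero-free holomorphic $1$-form $\eta_0$. Set
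\[
\psi^\vee=\psi+\log|\eta_0|^2_\omega .
\]
The added term is harmonic in the ends. In a cylindrical end it equals $\log|\eta_0/d\zeta|^2$ plus a constant.

\begin{lem}\label{fredholm}
{\rm(a)} The operator $\dbar_\psi$ is bounded below if and only if $-\psi$ is coercive on $X$. It is surjective if and only if $\psi^\vee$ is coercive on $X$.

{\rm(b)} If $-\psi$ is coercive at every end, then $\dbar_\psi$ has closed range and finite-dimensional kernel.

{\rm(c)} If $\psi^\vee$ is coercive at every end, then $\dbar_\psi$ has closed range. Its cokernel is then finite-dimensional, and is dual to the space of holomorphic $1$-forms $\eta$ on $X$ with $\|\eta\|_{-\psi}<\infty$.
\end{lem}

\begin{proof}
The pairing $\int v\,\alpha\wedge\eta_0$ between functions and $(0,1)$-forms puts the norms $\|\cdot\|_\psi$ and $\|\cdot\|_{-\psi^\vee}$ in duality. By Stokes' theorem and the density of $\sC_0^\infty$, the transpose of $\dbar_\psi$ is $-\dbar_{-\psi^\vee}$. Part (a) follows from that density and the closed range theorem.

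In (b), a cutoff function gives $\|v\|_\psi\le C(\|\dbar v\|_\psi+\|v\|_{L^2(K)})$ for some compact set $K$. The domain of $\dbar_\psi$ embeds compactly in $L^2(K)$, by ellipticity and Rellich's theorem. The conclusion of (b) is a standard consequence of these two facts. For (c), apply (b) to the transpose and put $\eta=v\eta_0$.
\end{proof}

The next lemma is the familiar device of conjugating by an exponential weight; cf.\ \cite{Ag}.

\begin{lem}\label{agmon}
Let $\eta_0$ be any zero-free holomorphic $1$-form on $W$, and suppose $\psi^\vee=\psi+\log|\eta_0|_\omega^2$ is coercive on $W$ with constant $C_0$. Let $\ve=1/(2C_0)$, and let $\rho$ be $1$-Lipschitz. Then every $(0,1)$-form $\alpha$ on $W$ with $\|e^{\ve\rho}\alpha\|_\psi<\infty$ equals $\dbar u$ for some $u$ on $W$ with
\[
\|e^{\ve\rho}u\|_\psi\le C\|e^{\ve\rho}\alpha\|_\psi .
\]
The constant $C$ depends only on $C_0$.
\end{lem}

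\begin{proof}
The inequality \eqref{coercive} extends to compactly supported Lipschitz functions. Apply it to $e^{-\ve\rho}v$ and absorb the term containing $\dbar\rho$. This gives $\|e^{-\ve\rho}v\|_{-\psi^\vee}\le2C_0\|e^{-\ve\rho}\dbar v\|_{-\psi^\vee}$. Hence
\[
\Big|\int v\,\alpha\wedge\eta_0\Big|\le C\|e^{\ve\rho}\alpha\|_\psi\|e^{-\ve\rho}\dbar v\|_{-\psi^\vee},\qquad v\in\sC_0^\infty(W),
\]
and the Hahn--Banach theorem provides $u$.
\end{proof}

\section{Interpolation and the $\dbar$ equation}\label{s-red}

\subsection{The weight attached to a sequence}
Let $\Gamma$ be uniformly separated, and choose $\delta<\frac14$ so that the disks $B_\gamma(4\delta)$ are disjoint. Let $\chi_\gamma$ be a fixed smooth function of $|z_\gamma|$, with values in $[0,1]$, that equals $1$ on $B_\gamma(2\delta)$ and is supported in $B_\gamma(3\delta)$. Put $\Omega=\bigcup B_\gamma(2\delta)$. Choose $T\in\co(X)$ with divisor $\Gamma$, and define
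\[
\log\sigma=\sum_\gamma\chi_\gamma\log|z_\gamma|^2,\qquad\psi_\Gamma=\vp-\log|T|^2+\log\sigma .
\]
In this section we write $\psi=\psi_\Gamma$. The singularities cancel, so $\psi\in\sC^2(X)$, and
\begin{equation}\label{lap}
\Delta\psi=\Delta\vp-\sum_\gamma\beta_\gamma .
\end{equation}
The forms $\beta_\gamma$ are uniformly bounded, are supported in $B_\gamma(3\delta)$, and have integral $2\pi$. Thus $\psi$ has bounded Laplacian.

We have $|Tu|^2e^{-\vp}=\sigma|u|^2e^{-\psi}$. Also $\sigma\le1$, and $\sigma\ge\delta^2$ outside $\bigcup B_\gamma(\delta)$. Together with Lemma \ref{local} this gives
\begin{equation}\label{divide}
\|Tu\|_\vp\asymp\|u\|_\psi\quad\text{if $u$ is a function holomorphic on $\Omega$, or a form vanishing on $\Omega$.}
\end{equation}
Lemma \ref{local} also gives $\|w|_\Gamma\|_{\ell^2(\Gamma)}\le C\|w\|_\vp$ for $w$ holomorphic on $\Omega$. In particular, $\sr_\Gamma$ is bounded.

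We need three local operators. With $H_\gamma$ given by Lemma \ref{local} for $\vp$, put
\[
Ef=\sum_\gamma f(\gamma)\chi_\gamma e^{H_\gamma-H_\gamma(\gamma)},\qquad Pf=\frac{\dbar Ef}T,\qquad f\in\ell^2(\Gamma).
\]
Then $Ef$ is holomorphic on $\Omega$ and equals $f$ on $\Gamma$, and $\|Ef\|_\vp+\|Pf\|_\psi\le C\|f\|$.

Next let $\alpha$ be a $(0,1)$-form, and let $H'_\gamma$ be given by Lemma \ref{local} for $\psi$. On $B_\gamma(3\delta)$, let $u_\gamma$ be $e^{H_\gamma'}$ times the Cauchy transform of $e^{-H'_\gamma}\alpha$, so that $\dbar u_\gamma=\alpha$ there. Put $\ck\alpha=\sum\chi_\gamma u_\gamma$. Then
\[
\|\ck\alpha\|_\psi+\|\dbar\ck\alpha\|_\psi\le C\|\alpha\|_\psi,\qquad\text{and}\qquad\alpha-\dbar\ck\alpha=0\ \text{ on }\Omega .
\]

\subsection{The reduction}
The hypothesis on $\dbar_\vp$ in the next result will be verified in Corollary \ref{onto}.

\begin{prop}\label{reduction}
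Suppose $\dbar_\vp$ is surjective and $\Gamma$ is uniformly separated. Then $\sr_\Gamma$ and $\dbar_\psi$ have isomorphic kernels and isomorphic cokernels. One of them has closed range if and only if the other does.
\end{prop}

\begin{proof}
By \eqref{divide}, multiplication by $T$ maps $\ker\dbar_\psi$ onto $\ker\sr_\Gamma$.

If $Pf=\dbar u$ with $\|u\|_\psi<\infty$, then $u$ is holomorphic on $\Omega$, and $Ef-Tu\in\sh^2$ extends $f$. Conversely, if $F\in\sh^2$ extends $f$, then $u=(Ef-F)/T$ has $\dbar u=Pf$, and $\|u\|_\psi<\infty$ by \eqref{divide}. Hence
\begin{equation}\label{ranP}
\Ran\sr_\Gamma=P^{-1}(\Ran\dbar_\psi).
\end{equation}

Given $\alpha$ with $\|\alpha\|_\psi<\infty$, let $w$ be the minimal solution of
\begin{equation}\label{w}
\dbar w=T(\alpha-\dbar\ck\alpha),\qquad\|w\|_\vp\le C\|\alpha\|_\psi .
\end{equation}
It is holomorphic on $\Omega$, so $Q\alpha=w|_\Gamma$ defines a bounded linear operator into $\ell^2(\Gamma)$. Moreover,
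\[
\alpha-PQ\alpha=\dbar\Big(\ck\alpha+\frac{w-EQ\alpha}T\Big)\in\Ran\dbar_\psi .
\]
With \eqref{ranP}, this shows that $P$ induces an isomorphism of the cokernels, and that $\Ran\dbar_\psi=Q^{-1}(\Ran\sr_\Gamma)$. Since $P$ and $Q$ are bounded, the claim about closed ranges follows.
\end{proof}

\section{Conical ends}\label{s-cone}

\begin{prop}\label{cone}
A weight $\psi$ with bounded Laplacian is coercive at a conical end $U$ if and only if
\begin{equation}\label{avg}
\liminf_{r\to\infty}\ \liminf_{x\to\infty}\ \frac1{r^2}\int_{D_r(x)}\Delta\psi>0 .
\end{equation}
In that case, no nonzero $f\in\co(U)$ satisfies $\int_U|f|^2e^\psi\omega<\infty$.
\end{prop}

\subsection{Sufficiency}
Assume \eqref{avg}, and let $\psi_r(x)$ be the mean of $\psi$ over $D_r(x)$. For a large fixed $r$ we have $\Delta\psi_r\ge c\omega$ near the puncture, with $c>0$. By Lemma \ref{local}, $\psi_r-\psi$ is bounded there. For $v$ compactly supported near the puncture, integration by parts gives the Bochner--Kodaira identity
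\[
\|\dbar v\|^2_{-\psi_r}=\|\di v+v\,\di\psi_r\|^2_{-\psi_r}+\frac12\int|v|^2e^{\psi_r}\Delta\psi_r .
\]
So $\psi$ is coercive at $U$.

Suppose $f\not\equiv0$ and $\int_U|f|^2e^\psi\omega<\infty$. By Lemma \ref{local}, the subharmonic function $\log|f|^2+\psi_r$ is bounded above near the puncture. It therefore extends subharmonically across the puncture, and its Laplacian has finite mass nearby. This is impossible, because that Laplacian is at least $c\omega$ and the end has infinite area.

\subsection{Necessity}
Assume $\psi$ is coercive at $U$, and let $r\ge2$. Take $x$ so far out that $W=D_{r+1}(x)$ is a Euclidean disk in the region of coercivity, with isometric coordinate $z$ centered at $x$. Choose $H$ holomorphic on $\{|z|<1\}$ with $|\psi-2\re H|\le C$. Choose also a fixed $\chi\in\sC_0^\infty(\{|z|<1\})$ that equals $1$ near $0$.

Lemma \ref{agmon}, with $\eta_0=dz$ and $\rho=|z|$, gives $u$ on $W$ such that
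\[
\dbar u=z^{-1}e^H\dbar\chi\qquad\text{and}\qquad\|e^{\ve|z|}u\|_\psi\le C .
\]
Here $\ve$ and $C$ do not depend on $r$ or $x$. The function $F=\chi e^H-zu$ is holomorphic on $W$, and $|F(0)|^2e^{-\psi(0)}\ge1/C$. By Lemma \ref{local}, $|F|^2e^{-\psi}\le Cr^2e^{-2\ve r}$ on $|z|=r$. Green's formula and the subharmonicity of $\log|F|^2$ now yield
\[
\frac1{2\pi}\int_{D_r(x)}\log\frac{r^2}{|z|^2}\,\Delta\psi=\frac1{2\pi}\int_0^{2\pi}\psi(re^{\ii\theta})\,d\theta-\psi(0)\ge2\ve r-\log(Cr^2).
\]
Fix $r$ so that the right side is at least $1$. Integrate the inequality over $x\in D_R(x_0)$, with $x_0$ far out. The kernel $\log(r^2/|z|^2)$ has integral $\pi r^2$ and $\Delta\psi/\omega$ is bounded, so
\[
\frac{r^2}2\int_{D_R(x_0)}\Delta\psi\ge\pi R^2-O(R).
\]
This is \eqref{avg}, and Proposition \ref{cone} is proved.\qed

\begin{cor}\label{cone-density}
At a conical end, $\psi_\Gamma^\vee$ is coercive if and only if $D^+<1$, and $-\psi_\Gamma$ is coercive if and only if $D^->1$.
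\end{cor}

\begin{proof}
In the end, $\psi_\Gamma^\vee$ and $\psi_\Gamma$ have the same Laplacian. By \eqref{lap}, its integral over $D_r(x)$ is $\int_{D_r(x)}\Delta\vp-2\pi\#(\Gamma\cap D_r(x))+O(r)$. By \eqref{curv}, $\int_{D_r(x)}\Delta\vp\asymp r^2$. Now apply Proposition \ref{cone}.
\end{proof}

\section{Cylindrical ends}\label{s-cyl}

Let $U$ be a cylindrical end, and let $\Gamma$ be uniformly separated. The variation of $a=A'$ on unit intervals is uniformly bounded. We call any locally Lipschitz function on $[0,\infty)$ with this property \emph{admissible}.

\subsection{Reduction to a radial weight}
Bands of unit length contain boundedly many points of $\Gamma$, so the product
\[
\Pi(\zeta)=\prod_{\gamma\in\Gamma\cap U}\big(1-e^{\zeta-\zeta(\gamma)}\big)
\]
converges. Its divisor is $\Gamma\cap U$.

\begin{lem}\label{radial}
There is $h\in\co(U)$ with $\vp=\bar\vp(t)+2\re h+O(1)$. With the zero-free function $G=e^h\Pi/T$, we have
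\[
\psi_\Gamma=2A(t)+\log|G|^2+O(1)\qquad\text{near the puncture.}
\]
\end{lem}

\begin{proof}
On the full cylinder put
\[
J(\zeta)=\log\big|1-e^{-|t|+\ii\theta}\big|=-\sum_{k\ge1}\frac{e^{-k|t|}\cos k\theta}k .
\]
This function equals $\log|\zeta|+O(1)$ near $0$, decays exponentially, and has mean zero on circles. With $\nabla^2=\di_t^2+\di_\theta^2$, the series gives $\nabla^2J=\delta(t)(2\pi\delta(\theta)-1)$.

Let $u$ be the convolution of $J/2\pi$ with the bounded function $1_{\{t>0\}}\nabla^2\vp$. Then $u$ is bounded and has mean zero on circles, and $\nabla^2u=\nabla^2(\vp-\bar\vp)$ on $U$. So $\vp-\bar\vp-u$ is harmonic with mean zero on circles. It is therefore of the form $2\re h$.

Next, $\log|1-e^\zeta|=t_++J(\zeta)$. Summing over $\Gamma\cap U$ and using separation, we get
\[
\log|\Pi|^2=2\int_0^t\nu+2\sum_\gamma J(\zeta-\zeta(\gamma))=2\int_0^t\nu+\log\sigma+O(1)
\]
near the puncture. Substitute both formulas in the definition of $\psi_\Gamma$.
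\end{proof}

\subsection{The criterion}

\begin{prop}\label{cyl}
For an admissible function $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] The weight $2A(t)$ is coercive at $U$.
\item[(b)] $\kappa[A]>0$.
\item[(c)] $\liminf_{r\to\infty}\liminf_{t\to\infty}\kappa_r[A](t)>0$.
\end{enumerate}
Consequently, $\psi_\Gamma^\vee$ is coercive at $U$ if and only if $\kappa^+>0$, and $-\psi_\Gamma$ is coercive at $U$ if and only if $\kappa^->0$.
\end{prop}

The last sentence follows from the rest and Lemma \ref{radial}, and (c) clearly implies (b). For the other implications put $A_n(t)=A(t)-nt$, $n\in\Z$. Since $\max(x,y)=\frac12(x+y)+\frac12|x-y|$, we have
\begin{equation}\label{minmax}
r\,\kappa_r[A](t)=\min_{n\in\Z}\Big(\max\{A_n(t+r),A_n(t-r)\}-A_n(t)\Big).
\end{equation}
If $v=\sum f_n(t)e^{-n\zeta}$, then $2\,\di v/\di\bar\zeta=\sum f_n'(t)e^{-n\zeta}$. By Parseval's identity, (a) holds if and only if there are $t_0$ and $C_0$ such that
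\begin{equation}\label{hardy}
\|fe^{A_n}\|_{L^2(dt)}\le C_0\|f'e^{A_n}\|_{L^2(dt)}\qquad\text{for all }n\in\Z,\ f\in\sC_0^\infty(t_0,\infty).
\end{equation}
By admissibility, on an interval of length $r$ the function $A_n$ differs from its chord by at most $C_r$. This constant depends neither on the interval nor on $n$, which makes the estimates below uniform in $n$.

\subsection{Sufficiency}
Assume (b). By \eqref{minmax} there are $r,\lambda>0$ and $t_0\ge r$ such that
\[
\max\{A_n(t+r),A_n(t-r)\}\ge A_n(t)+\lambda\qquad\text{for all }t\ge t_0,\ n\in\Z .
\]
Let $f\in\sC_0^\infty(t_0,\infty)$. Put $u_0=|f|e^{A_n}$ and $u_1=|f'|e^{A_n}$, extended by zero to $\R$.

Suppose $A_n(t+r)\ge A_n(t)+\lambda$. Then the chord over $[t,t+r]$ is increasing, so $A_n\ge A_n(t)-C_r$ on that interval. From $f(t)=f(t+r)-\int_t^{t+r}f'$ we get
\[
u_0(t)\le e^{-\lambda}u_0(t+r)+e^{C_r}\int_t^{t+r}u_1 .
\]
The other case is symmetric, and $u_0(t)=0$ for $t\le t_0$. So for every $t\in\R$,
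\[
u_0(t)\le e^{-\lambda}\max\{u_0(t+r),u_0(t-r)\}+e^{C_r}\int_{t-r}^{t+r}u_1 .
\]
Since $u_0$ is bounded, iteration gives
\[
u_0(t)\le e^{C_r}\sum_{j\ge0}e^{-j\lambda}\int_{|s-t|\le(j+1)r}u_1(s)\,ds .
\]
The right side is the convolution of $u_1$ with an integrable kernel that does not depend on $n$. Young's inequality gives \eqref{hardy}.

\subsection{Necessity}
Assume \eqref{hardy}. Fix $n$, $r\ge2$ and $t>t_0+r+1$. Put $\ve=1/(2C_0)$ and $B(s)=A_n(s)-\ve|s-t|$. As in Lemma \ref{agmon},
\[
\|fe^B\|_{L^2}\le2C_0\|f'e^B\|_{L^2}
\]
for Lipschitz $f$ with compact support in $(t_0,\infty)$.

Let $I_s=[s-1,s+1]$. Take $f=1$ on $[t-r+1,t+r-1]$ and $f=0$ outside $[t-r-1,t+r+1]$, with $f'$ a constant multiple of $e^{-2B}$ on each of $I_{t-r}$ and $I_{t+r}$. Then
\[
\int_{I_t}e^{2B}\le4C_0^2\sum_\pm\Big(\int_{I_{t\pm r}}e^{-2B}\Big)^{-1}.
\]
The mean of $B$ over $I_s$ is $B(s)+O(1)$, uniformly in $n$, $s$ and $t$. Jensen's inequality, applied to all three integrals, therefore gives
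\[
e^{2A_n(t)}\le Ce^{-2\ve r}\big(e^{2A_n(t+r)}+e^{2A_n(t-r)}\big).
\]
By \eqref{minmax}, $\kappa_r[A](t)\ge\ve-C'/r$, with $C'$ independent of $r$ and $t$. This is (c), and Proposition \ref{cyl} is proved.\qed

\subsection{Saturated ends}
Positivity of $\kappa[A]$ means that the averages of $A'$ can cross an integer only upward, and cannot stay close to one.

\begin{lem}\label{monotone}
Let $A$ be admissible with $\kappa[A]>0$. There are $r>0$ and $\ve\in(0,\frac14)$ such that the numbers $b_j=\big(A((j+1)r)-A(jr)\big)/r$ satisfy
\begin{equation}\label{floors}
\lfloor b_{j-1}+\ve\rfloor\le\lfloor b_j-\ve\rfloor\qquad\text{for all large }j .
\end{equation}
Consequently, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $A'(t)\to+\infty$.
\item[(b)] $A'$ is bounded, and for some $n\in\Z$ all limit points of $A(t)/t$ lie in $[n+\ve,n+1-\ve]$.
\end{enumerate}
\end{lem}

\begin{proof}
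Choose $r$ and $\ve$ with $\kappa_r[A](t)>\ve$ for large $t$. At $t=jr$, formula \eqref{minmax} says that $\max\{b_j-n,\,n-b_{j-1}\}>\ve$ for every integer $n$. Taking $n=\lfloor b_{j-1}+\ve\rfloor$ gives \eqref{floors}.

Thus the interlaced sequence $\dots,\lfloor b_j-\ve\rfloor,\lfloor b_j+\ve\rfloor,\dots$ is eventually non-decreasing. Either it tends to $+\infty$, or it is eventually equal to some $n$, and then $b_j\in[n+\ve,n+1-\ve]$. To finish, note that $|A'-b_j|\le C$ on $[jr,(j+1)r]$.
\end{proof}

\begin{lem}\label{germs}
{\rm(a)} Suppose $U$ is not saturated. If $\kappa^+>0$, no nonzero holomorphic $1$-form on $U$ is square integrable against $e^{\psi_\Gamma}\omega$. If $\kappa^->0$, no nonzero holomorphic function on $U$ is square integrable against $e^{-\psi_\Gamma}\omega$.

{\rm(b)} Suppose $U$ is saturated, and $\kappa^+>0$ or $\kappa^->0$. Put $n=\lim\lfloor A(t)/t\rfloor$ and $S=e^{h+n\zeta}\Pi$. Let $F$ and $\eta$ be a holomorphic function and a holomorphic $1$-form on a punctured neighborhood of the puncture, with $F$ vanishing on $\Gamma$. Near the puncture,
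\begin{itemize}
\item $|F|^2e^{-\vp}\omega$ is integrable if and only if $F/S$ extends holomorphically across the puncture;
\item $|\eta|^2_\omega e^{\psi_\Gamma}\omega$ is integrable if and only if $S\eta/T$ extends holomorphically across the puncture.
\end{itemize}
\end{lem}

\begin{proof}
For a holomorphic function $u$, expand $u/G=\sum c_ke^{k\zeta}$. For a holomorphic form $\eta$, expand $G\eta=\sum d_ke^{k\zeta}d\zeta$. By Lemma \ref{radial}, the integrals of $|u|^2e^{-\psi_\Gamma}\omega$ and $|\eta|_\omega^2e^{\psi_\Gamma}\omega$ over $\{t>t_1\}$ are comparable to
\[
\sum_k|c_k|^2\int_{t_1}^\infty e^{2kt-2A(t)}dt\qquad\text{and}\qquad\sum_k|d_k|^2\int_{t_1}^\infty e^{2kt+2A(t)}dt .
\]
Apply Lemma \ref{monotone} to $A$ or to $-A$. In case (a), all the integrals in the relevant sum diverge.

In case (b), the limit points of $A(t)/t$ lie in a compact subset of $(n,n+1)$. If the first sum is finite, then $c_k=0$ for $k>n$. Conversely, that condition gives $u/G=O(e^{nt})$, which is square integrable against $e^{-2A}$. In the same way, $\eta$ is square integrable near the puncture exactly when $d_k=0$ for $k\ge-n$.

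Now take $u=F/T$ and use the local form of \eqref{divide}. We have $F/S=e^{-n\zeta}u/G$ and $S\eta/T=e^{n\zeta}G\eta$. Since $e^{-\zeta}$ is a coordinate centered at the puncture, (b) follows.
\end{proof}

\section{Interpolation and sampling on asymptotically flat surfaces}\label{s-main}

\subsection{The line bundle}
Suppose all ends are cylindrical, and use the subscript $j$ for objects attached to $U_j$. Let $M_\vp$ be the line bundle on $Y$ whose sheaf of sections is generated by $1$ on $X$ and by $e^{h_j}$ on $U_j\cup\{y_j\}$. Its transition functions have logarithms, so it has degree zero. It is trivial if $\vp$ depends only on the height in each end. Let $\Gamma_s$ be the finite set obtained from $\Gamma$ by deleting the points of height greater than $s$.

\begin{prop}\label{bundle}
Suppose every end is saturated and has $\kappa^+>0$ or $\kappa^->0$. Then $L_\Gamma$ is a line bundle, its degree is given by \eqref{degree}, and in ${\rm Pic}(Y)$
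\[
L_\Gamma=\lim_{s\to\infty}M_\vp\otimes\co_Y\Big(\sum_j\big(n_j+\nu_j(s)\big)y_j-\Gamma_s\Big).
\]
Moreover, $H^0(Y,L_\Gamma)\cong\ker\dbar_{\psi_\Gamma}$, and $H^0(Y,K_Y\otimes L_\Gamma^{-1})$ is isomorphic to the space of holomorphic $1$-forms $\eta$ on $X$ with $\|\eta\|_{-\psi_\Gamma}<\infty$.
\end{prop}

\begin{proof}
The sheaf $L_\Gamma$ is generated by $T$ on $X$, and by $S_j$ on $U_j\cup\{y_j\}$ (Lemma \ref{germs}). So it is a line bundle, and $H^0(Y,L_\Gamma)=\ker\sr_\Gamma=T\ker\dbar_{\psi_\Gamma}$. The sections of $K_Y\otimes L_\Gamma^{-1}$ are the forms $\eta/T$, with $\eta$ holomorphic on $X$, such that each $S_j\eta/T$ extends across $y_j$. Lemma \ref{germs} identifies these $\eta$.

Choose $t_0>0$ smaller than the height of every point of $\Gamma\cap\bigcup U_j$. Then $L_\Gamma$ is obtained by gluing along the annuli $\{0<t<t_0\}$. If we keep in $\Pi_j$ only the factors of height at most $s$, the same gluing produces the bundle after the limit sign. That bundle has degree \eqref{degree}. On the annuli, the omitted factors multiply to the exponential of a holomorphic function, and this function tends uniformly to $0$ as $s\to\infty$. So the degrees agree and the classes converge.
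\end{proof}

\subsection{The global $\dbar$ problem}

\begin{prop}\label{global}
Let $\Gamma$ be uniformly separated, and put $\psi=\psi_\Gamma$.

{\rm(a)} If $\dbar_\psi$ is surjective, then condition {\rm(ii)} of Theorem \ref{main} holds. If that condition holds, then $\dbar_\psi$ has closed range. Its cokernel is then $H^1(Y,L_\Gamma)$ if every end is saturated, and zero otherwise.

{\rm(b)} If $\dbar_\psi$ is bounded below, then condition {\rm(i)} of Theorem \ref{sampling} holds. If that condition holds, then $\dbar_\psi$ has closed range. Its kernel is then $H^0(Y,L_\Gamma)$ if every end is saturated, and zero otherwise.
\end{prop}

\begin{proof}
By Corollary \ref{cone-density} and Proposition \ref{cyl}, the condition in (a) says that $\psi^\vee$ is coercive at every end, and the condition in (b) says the same of $-\psi$. Lemma \ref{fredholm} therefore gives the necessity of the conditions and the closed range. It also identifies the dual of the cokernel in (a) with a space of holomorphic $1$-forms.

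If some end is not saturated, that space of forms in case (a), or the kernel in case (b), is zero. This follows from Proposition \ref{cone} if the end is conical, and from Lemma \ref{germs}(a) if it is cylindrical. If every end is saturated, use Proposition \ref{bundle} and Serre duality.
\end{proof}

\begin{cor}\label{onto}
The operator $\dbar_\vp$ is surjective.
\end{cor}

\begin{proof}
Take $\Gamma=\emptyset$ and $T=1$, so that $\psi_\Gamma=\vp$. At conical ends $D^+=0$. At cylindrical ends \eqref{curv} gives $A''\ge c>0$ for large $t$, so $\kappa^+>0$ and the end is not saturated.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Uniform separation is necessary by Lemma \ref{sep}, so assume it. By Corollary \ref{onto}, Proposition \ref{reduction} applies. Thus $\sr_\Gamma$ has the same cokernel as $\dbar_{\psi_\Gamma}$, and has closed range exactly when $\dbar_{\psi_\Gamma}$ does. All the assertions now follow from Proposition \ref{global}(a).\qed

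\subsection{Proof of Theorem \ref{sampling}}
A uniformly separated $\Gamma$ is sampling exactly when $\sr_\Gamma$ is injective with closed range. So the second assertion follows from Propositions \ref{reduction} and \ref{global}(b).

The first assertion is a standard reduction. Its `if' part follows from Lemma \ref{local}. Conversely, let $\Gamma$ be sampling, and suppose the numbers $\#(\Gamma\cap D_1(x))$ are unbounded. Then there are points $x_k$, tending to one puncture, with $\#(\Gamma\cap D_{1/k}(x_k))\ge k$. A sufficiently sparse subsequence of the $x_k$ is an interpolation sequence by Theorem \ref{main}. Along it there are functions $F_k$, bounded in $\sh^2$, with $|F_k(x_k)|^2e^{-\vp(x_k)}=1$. By Lemma \ref{local} and the Cauchy estimates, $|F_k|^2e^{-\vp}\ge c>0$ on $D_{1/k}(x_k)$ for large $k$. This contradicts the boundedness of $\sr_\Gamma$. So $\Gamma$ is a finite union of uniformly separated sets.

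Now let $\Gamma'$ be a maximal $\ve$-separated subset of $\Gamma$, with $\ve$ small. Each $\gamma\in\Gamma$ lies within $\ve$ of some $\gamma'\in\Gamma'$. The Cauchy estimates for $Fe^{-H_\gamma}$ give
\[
|F(\gamma)|^2e^{-\vp(\gamma)}\le C|F(\gamma')|^2e^{-\vp(\gamma')}+C\ve^2\int_{B_\gamma}|F|^2e^{-\vp}\omega .
\]
Summing over $\Gamma$ gives $\|F\|^2\le C\|\sr_{\Gamma'}F\|^2+C\ve^2\|F\|^2$, with $C$ independent of $\ve$. So $\Gamma'$ is sampling when $\ve$ is small.\qed

\section{Complete interpolation sequences}\label{s-complete}

\subsection{Proof of Theorem \ref{complete}(a)}
We claim that a cylindrical end is balanced if and only if $\kappa^+>0$ and $\kappa^->0$. If both are positive, Proposition \ref{cyl}(c) gives one $r$ that works for both. Adding $\kappa_r[A]$ and $\kappa_r[-A]$ cancels the first term of \eqref{kappa}, and shows that the end is balanced with $2r$ in place of $r$.

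Conversely, if the end is balanced, the continuous function $(A(t+r)-A(t))/r$ eventually stays in one interval $[n+\ve,n+1-\ve]$. Then $\kappa^\pm\ge\ve$ by \eqref{minmax}, and $a$ is bounded, so the end is also saturated.

At a conical end, $D^+<1<D^-$ is impossible. By Theorems \ref{main} and \ref{sampling}, $\Gamma$ is therefore complete exactly when it is uniformly separated, all ends are balanced, and $H^0(Y,L_\Gamma)=H^1(Y,L_\Gamma)=0$. Riemann--Roch finishes the proof.\qed

\subsection{Balancing an end}

\begin{lem}\label{step}
Let $A$ be admissible with $\kappa[A]>0$, and take $r,\ve$ as in Lemma \ref{monotone}. On some half-line there is a non-decreasing, right-continuous, integer-valued function $k$, with bounded jumps located in $\frac r2\Z$, such that $A'-k$ is bounded and
\begin{equation}\label{means}
\ve|I|-C\le\int_I(A'-k)\le(1-\ve)|I|+C\qquad\text{for all intervals }I .
\end{equation}
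\end{lem}

\begin{proof}
Put $k=\lfloor b_j-\ve\rfloor$ on the first half of $[jr,(j+1)r)$, and $k=\lfloor b_j+\ve\rfloor$ on the second half. By \eqref{floors}, $k$ is eventually non-decreasing. By admissibility, its jumps and $A'-k$ are bounded.

If the two values of $k$ on the $j$th interval agree, the mean of $A'-k$ there lies in $[\ve,1-\ve]$. If they differ, the mean lies in $[\frac12-\ve,\frac12+\ve]\subset[\ve,1-\ve]$. This gives \eqref{means}.
\end{proof}

\begin{lem}\label{balance}
Let $\Gamma$ be uniformly separated, and let $U$ be a cylindrical end. If $\kappa^+>0$, then $U$ can be balanced by adding points of $U$ to $\Gamma$, keeping uniform separation. If $\kappa^->0$, then $U$ can be balanced by deleting points of $\Gamma\cap U$.
\end{lem}

\begin{proof}
Suppose $\kappa^+>0$, and take $k$ from Lemma \ref{step}. At each height where $k$ jumps, add as many points as the size of the jump. The jumps are bounded and their heights are separated, so this can be done keeping uniform separation. For large $t$, the new function $a$ is $a-k$ plus an integer constant. By \eqref{means}, the end is now balanced.

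Suppose $\kappa^->0$, and apply Lemma \ref{step} to $-A$. Then $\nu-k=\frac12\bar\vp'+O(1)$. By \eqref{curv}, there are $c,C>0$ such that for large $s\le t$,
\begin{equation}\label{room}
\nu(t)-\nu(s)\ge k(t)-k(s)+c(t-s)-C .
\end{equation}
In particular, the gaps between consecutive heights of $\Gamma$ are bounded.

Divide a half-line into intervals $I=(s_0,s_1]$ of a common length $R>C/c$. By \eqref{room}, at least $q=k(s_1)-k(s_0)$ points of $\Gamma$ have height in $I$. For a choice of $q$ of them and $t\in I$, let $k^*(t)$ be $k(s_0)$ plus the number of chosen points of height at most $t$. By \eqref{room},
\[
\begin{aligned}
k^*(t)&\ge k(t)-(C-c(t-s_0))_+&&\text{if we choose the $q$ lowest points,}\\
k^*(t)&\le k(t)+(C-c(s_1-t))_+&&\text{if we choose the $q$ highest points.}
\end{aligned}
\]
So $\int_I(k^*-k)$ is at least $-C^2/2c$ for the first choice, and at most $C^2/2c$ for the second. Order the points by height. We can pass from the first choice to the second by repeatedly replacing a chosen point with its immediate successor. Each such step changes the integral by at most the largest gap. Hence some choice has $|\int_I(k^*-k)|\le C_1$, where $C_1$ does not depend on $R$ or $I$.

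Make such a choice in every $I$, and delete the chosen points. For large $t$, the new function $-a$ is $-a-k^*$ plus an integer constant. The function $-a-k^*$ is bounded. If $R$ is large, then by \eqref{means} its mean over each $I$ lies in $[\ve/2,1-\ve/2]$. Its means over all sufficiently long intervals then lie in $[\ve/4,1-\ve/4]$, so the end is balanced.
\end{proof}

\subsection{Proof of Theorem \ref{complete}(b)}
Let $\Gamma$ be an interpolation or a sampling sequence. By Theorems \ref{main} and \ref{sampling}, we may assume it is uniformly separated. Lemma \ref{balance} gives a uniformly separated set $\Gamma'$ for which all ends are balanced, with $\Gamma'\supset\Gamma$ in the first case and $\Gamma'\subset\Gamma$ in the second. By Propositions \ref{reduction} and \ref{global}, $\sr_{\Gamma'}$ is Fredholm. This remains true after finitely many points are added or deleted.

Let $\mathcal C$ be the annihilator of $\Ran\sr_{\Gamma'}$. It consists of the sequences $c$ in the dual of $\ell^2(\Gamma')$ with $\sum c(\gamma)F(\gamma)=0$ for all $F\in\sh^2$. We use two operations.
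\begin{itemize}
\item Delete a point at which some $c\in\mathcal C$ is nonzero. This lowers $\dim\mathcal C$ by one and leaves the kernel unchanged.
\item Add a point at which some element of the kernel is nonzero. This lowers the dimension of the kernel by one and leaves $\mathcal C$ unchanged.
\end{itemize}
After finitely many operations, $\sr_{\Gamma'}$ is bijective. If $\Gamma$ is interpolating, no nonzero $c\in\mathcal C$ is supported in $\Gamma$, so the deleted points can be chosen outside $\Gamma$. If $\Gamma$ is sampling, no nonzero $F\in\sh^2$ vanishes on $\Gamma$, so the added points can be chosen in $\Gamma$.\qed

\subsection{Examples}

\begin{ex}
Let $X=\C$, with the cylindrical metric and $\vp=(\log|z|)^2$ on $|z|\ge1$. Then $a(t)=t-\nu(t)$. For $\{e^k\}_{k\ge1}$, the unit means of $a$ equal $\frac12$ and $\deg L_\Gamma=0$, so this is an interpolation sequence. Hence so is its subset
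\[
\Gamma_1=\{e^{k+\lfloor\sqrt k\rfloor}\}_{k\ge1}.
\]
Now consider
\[
\Gamma_2=\{e^{k+\sqrt k}\}_{k\ge1}.
\]
Here $\nu(t)=\lfloor t+\frac12-\sqrt{t+1/4}\rfloor$. For each integer $r\geq 1$, this gives $(A(t+r)-A(t))/r=\sqrt t+o(1)$, and so $\kappa_r[A](n^2)\to0$ as $n\to\infty$. By Proposition \ref{cyl}(c) and Theorem \ref{main}, $\Gamma_2$ is not an interpolation sequence.

Both sequences are uniformly separated, have density $1$, and satisfy $a\to+\infty$. Each is a bounded displacement of the other.\red
\end{ex}

\begin{ex}\label{ex-torus}
Let $Y$ be an elliptic curve with one puncture $y_1$, whose end is cylindrical. Theorem \ref{complete}(b), applied to the empty set, gives a complete interpolation sequence $\Gamma$. The bundle $L_\Gamma$ corresponds to a nonzero element $l$ of ${\rm Pic}^0(Y)\cong Y$.

For $\gamma\in\Gamma$ close to $y_1$, the point $x=\gamma+l$ lies in $X-\Gamma$. Replacing $\gamma$ by $x$ twists $L_\Gamma$ by the divisor $(\gamma)-(x)$, which makes it trivial. The new sequence satisfies (i) and (ii) of Theorem \ref{main} and has the same degree, but it is neither interpolating nor sampling. A related obstruction for finite sampling sets on compact tori appears in \cite{ABHLS}.\red
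\end{ex}

\section{Other exponents}\label{s-p}

The proof of Theorem \ref{allp} uses a commutator argument of a kind familiar in sampling theory; cf.\ \cite{GHOR}. Let $\{x_i\}$ be a maximal $1$-separated subset of $X$. Partition $X$ into measurable cells $X_i$ with $x_i\in X_i\subset\overline{D_1(x_i)}$. For a continuous weight $\psi$, put
\[
[u]_i=\|1_{X_i}u\|_\psi,\qquad\|u\|_{\psi,p}=\big\|([u]_i)_i\big\|_{\ell^p}.
\]
Thus $\|u\|_{\psi,2}=\|u\|_\psi$. By Lemma \ref{local}, $\|\cdot\|_{\vp,p}$ is equivalent on $\co(X)$ to the quasi-norm of $\sh^p$. The estimates of Section \ref{s-red} for $E$, $P$, $\ck$, restriction, and division by $T$ are local, so they hold for these quasi-norms.

Write $d_i=\dist(x_i,\cdot)$. Since areas of disks grow at most quadratically, the matrix $(e^{-\ve d_i(x_j)})$ is bounded on $\ell^p$ for every $\ve>0$ and $0<p\le\infty$.

\begin{lem}\label{transfer}
{\rm(a)} Suppose $\|v\|_{\psi,p}\le C\|\dbar v\|_{\psi,p}$ on $\sC_0^\infty(X)$ for one $p$. Then for every $q\in(0,\infty]$ we have $\|v\|_{\psi,q}\le C_q\|\dbar v\|_{\psi,q}$ whenever both sides are finite.

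{\rm(b)} Suppose $\dbar_\psi$ is surjective. Then for every $p$, each $\alpha$ with $\|\alpha\|_{\psi,p}<\infty$ equals $\dbar u$ for some $u$ with $\|u\|_{\psi,p}\le C_p\|\alpha\|_{\psi,p}$.
\end{lem}

\begin{proof}
(a) The sequences $[v]_j$ and $[\dbar v]_j$ are bounded. By cutting off and mollifying, the hypothesis therefore applies to $e^{-\ve d_i}v$. For small $\ve$ we absorb the term containing $\dbar d_i$ and obtain
\[
[v]_i\le C\|e^{-\ve d_i}v\|_{\psi,p}\le C'\|e^{-\ve d_i}\dbar v\|_{\psi,p}\le C''\sum_je^{-\ve d_i(x_j)/2}[\dbar v]_j .
\]
Now take $\ell^q$ norms.

(b) By Lemmas \ref{fredholm}(a) and \ref{agmon}, we can solve $\dbar u_j=1_{X_j}\alpha$ with $[u_j]_i\le Ce^{-\ve d_j(x_i)}[\alpha]_j$. Put $u=\sum u_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allp}]
By Lemma \ref{sep} we may assume that $\Gamma$ is uniformly separated. Put $\psi=\psi_\Gamma$. By Corollary \ref{onto} and Lemma \ref{transfer}(b), equation \eqref{w} has a solution with $\|w\|_{\vp,p}\le C\|\alpha\|_{\psi,p}$.

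\emph{Interpolation.} If $\Gamma$ is interpolating for $\sh^2$, then $\dbar_\psi$ is surjective. Given $f\in\ell^p(\Gamma)$, solve $\dbar u=Pf$ by Lemma \ref{transfer}(b). Then $Ef-Tu\in\sh^p$ extends $f$.

Conversely, let $\Gamma$ be interpolating for $\sh^p$. Given $\alpha$, take $w$ as above, and let $F\in\sh^p$ extend $w|_\Gamma$ as in Lemma \ref{sep}. Then $u=\ck\alpha+(w-F)/T$ solves $\dbar u=\alpha$ with $\|u\|_{\psi,p}\le C\|\alpha\|_{\psi,p}$. Let $p'$ be the conjugate exponent, with $p'=\infty$ if $p\le1$. For $v\in\sC_0^\infty(X)$,
\[
\Big|\int v\,\alpha\wedge\eta_0\Big|=\Big|\int u\,\dbar v\wedge\eta_0\Big|\le C\|\alpha\|_{\psi,p}\|\dbar v\|_{-\psi^\vee,p'} .
\]
Taking the supremum over $\alpha$ gives $\|v\|_{-\psi^\vee,p'}\le C\|\dbar v\|_{-\psi^\vee,p'}$. By Lemma \ref{transfer}(a), $\psi^\vee$ is coercive on $X$. So $\dbar_\psi$ is surjective, and $\Gamma$ is interpolating for $\sh^2$.

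\emph{Sampling.} By Lemma \ref{transfer}(a), it suffices to show that $\Gamma$ is sampling for $\sh^p$ if and only if $\|u\|_{\psi,p}\le C\|\dbar u\|_{\psi,p}$ on $\sC_0^\infty(X)$.

Assume this inequality. Let $F\in\sh^p$ and $f=F|_\Gamma$. The function $u=(Ef-F)/T$ has $\|u\|_{\psi,p}<\infty$ and $\dbar u=Pf$. By Lemma \ref{transfer}(a), $\|u\|_{\psi,p}\le C\|f\|$. Since $F=Ef-Tu$, we get $\|F\|\le C\|f\|$.

Conversely, assume $\Gamma$ is sampling for $\sh^p$. Let $u\in\sC_0^\infty(X)$, put $\alpha=\dbar u$, and take $w$ as above. Then $F=w-T(u-\ck\alpha)$ lies in $\sh^p$ and equals $w$ on $\Gamma$. Hence $\|F\|\le C\|\alpha\|_{\psi,p}$. The formula $u=\ck\alpha+(w-F)/T$ now gives $\|u\|_{\psi,p}\le C\|\alpha\|_{\psi,p}$.
\end{proof}

\end{document}
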